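\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{mathrsfs}

\allowdisplaybreaks[4]

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\def\para{\refstepcounter{thm}\par\medskip\noindent\textbf{\thethm .} }
\numberwithin{equation}{thm}

\newcommand\CC{\mathbb C}
\newcommand\ZZ{\mathbb Z}
\newcommand\ba{\mathbf a}
\newcommand\bb{\mathbf b}
\newcommand\bc{\mathbf c}
\newcommand\bd{\mathbf d}
\newcommand\be{\mathbf e}
\newcommand\bm{\mathbf m}
\newcommand\cI{\mathcal I}
\newcommand\fS{\mathfrak S}
\newcommand\sH{\mathscr H}
\newcommand\sS{\mathscr S}
\newcommand\vL{\varLambda}
\newcommand\vf{\varphi}
\newcommand\ve{\varepsilon}
\newcommand\Bb{\boldsymbol\beta}
\newcommand\wh{\widehat}
\newcommand\wt{\widetilde}
\newcommand\ol{\overline}
\newcommand\ra{\rightarrow}
\newcommand\End{\operatorname{End}}
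\newcommand\Hom{\operatorname{Hom}}
\newcommand\Ker{\operatorname{Ker}}
\newcommand\id{\operatorname{id}}
\renewcommand\Im{\operatorname{Im}}
\newcommand\opp{\operatorname{opp}}
\newcommand\Fgl{\mathfrak{gl}}
\newcommand\Fsl{\mathfrak{sl}}

\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{(\theenumi)}

\begin{document}
\setcounter{section}{-1}

\title[A short proof of a Schur-Weyl duality]
{A short proof of the Schur-Weyl duality for shifted quantum affine algebras and Ariki-Koike algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Shifted quantum affine algebras, Ariki-Koike algebras, cyclotomic $q$-Schur algebras, double centralizer property}

\begin{abstract}
We give a short proof of Wada's duality between a shifted quantum affine algebra and an Ariki-Koike algebra.
It rests on an elementary decomposition of the Ariki-Koike algebra,
and it uses no earlier result on cyclotomic $q$-Schur algebras of level greater than one.
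\end{abstract}

\maketitle
\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

\para
Let $\sH_{n,r}$ be the Ariki-Koike algebra over $\CC$ with non-zero parameters $q,Q_0,\dots,Q_{r-1}$.
To $\bm=(m_1,\dots,m_r)\in\ZZ_{>0}^r$, Dipper, James and Mathas \cite{DJM98} attach a family of right ideals $M^\mu$ of $\sH_{n,r}$.
The endomorphism algebra of $\bigoplus_\mu M^\mu$ is the cyclotomic $q$-Schur algebra $\sS_{n,r}(\bm)$.
For $r=1$, Jimbo's duality \cite{Jim86} presents this algebra as a quotient of $U_q(\Fgl_{m_1})$.

Wada \cite{Wad23} extended the duality to all $r$,
using a shifted quantum affine algebra $U_{q,[\bb_\bm]}$ of Finkelberg and Tsymbaliuk \cite{FT19}.
He defined a $(U_{q,[\bb_\bm]},\sH_{n,r})$-bimodule $V_{n,r}$ with an $\sH_{n,r}$-submodule $\cI_{V_{n,r}}$,
both recalled in \S\ref{S bimodule}, and proved the following.

\begin{thm}[{\cite[Theorems 0.5 and 8.9]{Wad23}}]
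\label{Thm main}
Suppose that $q$ is not a root of unity and that $m_1,\dots,m_r\geq n$.
Then $\cI_{V_{n,r}}$ is stable under $U_{q,[\bb_\bm]}$.
Let $\rho_{n,r}$ and $\sigma_{n,r}$ be the resulting representations of $U_{q,[\bb_\bm]}$ and $\sH_{n,r}^{\opp}$ on $V_{n,r}/\cI_{V_{n,r}}$.
\begin{enumerate}
\item The right $\sH_{n,r}$-modules $V_{n,r}/\cI_{V_{n,r}}$ and $\bigoplus_\mu M^\mu$ are isomorphic.
\item $\Im\rho_{n,r}\cong\sS_{n,r}(\bm)$, this algebra is quasi-hereditary, and $\Im\sigma_{n,r}\cong\sH_{n,r}$.
\item The two images are the centralizers of each other:
\begin{align*}
\Im\rho_{n,r}=\End_{\sH_{n,r}^{\opp}}(V_{n,r}/\cI_{V_{n,r}}),
\quad
\Im\sigma_{n,r}=\End_{U_{q,[\bb_\bm]}}(V_{n,r}/\cI_{V_{n,r}}).
\end{align*}
\end{enumerate}
\end{thm}

The purpose of this paper is to give a simpler proof of this theorem, for arbitrary $Q_0,\dots,Q_{r-1}\in\CC^\times$.
We do not discuss the variants for an integral form and for $q=1$ which also appear in \cite{Wad23}.

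\para
The only earlier proof that we know is the original one.
There, the stability of $\cI_{V_{n,r}}$ and statement (i) are derived from a list of commutation formulas, proved in an appendix,
and from the semistandard basis theorem of \cite{DJM98}.
The surjectivity onto $\sS_{n,r}(\bm)$ is deduced from the generators found in \cite{Wad11}.
That result depends on the Borel subalgebras of Du and Rui \cite{DR99} and on the cellular basis of \cite{DJM98}.
The remaining statements are quoted from \cite{DJM98} and \cite{Mat04}.

None of these results is used below.
About $\sH_{n,r}$ we quote only the Ariki-Koike basis and the elementary properties of the Jucys-Murphy elements.
About quantum groups we quote Jimbo's duality and the facts underlying the definition of $V_{n,r}$,
namely the commuting actions on the affine tensor space and the coproducts of \cite{FT19}.
All of these are also used in \cite{Wad23}.

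\para
The argument has three steps.

First, we decompose $\sH_{n,r}$ into $r^n$ subspaces $H_\ba$, indexed by $\ba\in\{1,\dots,r\}^n$,
which the generators $T_1,\dots,T_{n-1}$ move as they move the basis vectors of a tensor space.
For weakly increasing $\bc$, let $u_\bc$ be the polynomial factor in the generator of the corresponding ideals $M^\mu$.
We show that $u_\bc\sH_{n,r}=\bigoplus_{\ba\leq\bc}H_\ba$.
The annihilator of $u_\bc$ and the homomorphisms between these ideals are obtained along with this formula (\S\ref{S AK}, \S\ref{S CSA}).

Second, each weight space of $V_{n,r}$ is a right ideal of $\sH_{n,r}$,
and the generators of $U_{q,[\bb_\bm]}$ act by left multiplications.
The space $\cI_{V_{n,r}}$ is the kernel of left multiplication by the elements $u_\bc$,
so its stability reduces to two evident identities (Proposition \ref{Prop pi}).

Third, a sorting lemma (Lemma \ref{Lem sort}) builds every homomorphism $u_\bc\sH_{n,r}\ra u_\bd\sH_{n,r}$
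from maps which lie in $\Im\rho_{n,r}$.
The same lemma supplies one inclusion in the first step.

\para
Several ideas are taken from earlier work.
The basis in Proposition \ref{Prop Hom} is a coarse form of the Murphy type basis of \cite{DJM98}, with the tableaux left out.
The plan of computing homomorphisms from a double annihilator and a basis adapted to the ideals is also from \cite{DJM98}.
Proposition \ref{Prop ideal} (ii) is a case of \cite[Theorem 3.8]{Wad23},
and, given (ii), part (iii) would also follow from \cite{DJM98} or from the symmetrizing form of \cite{MM98}.
The elementary maps in the third step correspond to the crossings in the diagram algebras of
Webster \cite{Web17}, Maksimau and Stroppel \cite{MS21}, and Shen, Song and Wang \cite{SSW25};
the last two papers give other generating sets for cyclotomic $q$-Schur algebras.
The action of Drinfeld generators on ordered tensors is known (\cite{GRV94}, \cite{VV96}, \cite{Wad23}), and we rederive what we need.
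Tensor products with one-dimensional modules of shifted algebras are studied in \cite{Zha23} and \cite{KW26},
and our use of the map $\pi$ in \S\ref{S SW} was suggested by the $R$-matrices for such products.
What we add are the short proofs in \S\ref{S AK} and the direct route from them to the duality.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Notation}

In this section, we fix the combinatorial notation.
The hypotheses of Theorem \ref{Thm main} are in force throughout.
The symbol $\doteq$ means equality up to a non-zero scalar.

\para
Put $I=\{1,\dots,r\}^n$, and let $I^+$ be the subset of weakly increasing sequences.
We write $\ba\leq\ba'$ if $a_j\leq a_j'$ for all $j$.
The symmetric group $\fS_n$, with generators $s_i=(i,i+1)$ and length function $\ell$, acts on $I$ by $(w\ba)_{w(j)}=a_j$.
Let $\fS_\bc$ be the stabilizer of $\bc\in I^+$.
For $\ba\in I$, let $\ba^+\in I^+$ be its increasing rearrangement, and let $w_\ba$ be the shortest permutation with $w_\ba\ba^+=\ba$.
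The elements $w_\ba$ with $\ba^+=\bc$ are the distinguished representatives of $\fS_n/\fS_\bc$.
If $a_i\leq a_{i+1}$, then $\ell(s_iw_\ba)=\ell(w_\ba)+1$ and
\begin{align}
\label{coset}
s_iw_\ba=
\begin{cases}
w_{s_i\ba} & \text{if } a_i<a_{i+1},\\
w_\ba s_j \text{ for some } s_j\in\fS_{\ba^+} & \text{if } a_i=a_{i+1}.
\end{cases}
\end{align}

\para
Put $m=m_1+\dots+m_r$.
For $1\leq i\leq m$, set $\kappa(i)=k$ if $m_1+\dots+m_{k-1}<i\leq m_1+\dots+m_k$.
The shift $\bb_\bm=(b_1,\dots,b_{m-1})$ is given by $b_i=\kappa(i+1)-\kappa(i)\in\{0,1\}$.

Let $\ve_1,\dots,\ve_m$ be the standard basis of $\ZZ^m$, and put $\alpha_i=\ve_i-\ve_{i+1}$.
Let $\vL$ be the set of $\mu\in\ZZ_{\geq0}^m$ with $\mu_1+\dots+\mu_m=n$.
For $\mu\in\vL$, put $N_i^\mu=\mu_1+\dots+\mu_i$, and define $\bc^\mu\in I^+$ by
\begin{align*}
c_j^\mu=\kappa(i)\quad\text{if } N_{i-1}^\mu<j\leq N_i^\mu .
\end{align*}
The Young subgroup $\fS_\mu$ is contained in $\fS_{\bc^\mu}$.
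We call $\mu$ \emph{thin} if all $\mu_i\leq1$.
Since $m_k\geq n$, every $\bc\in I^+$ equals $\bc^\mu$ for some thin $\mu$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Ariki-Koike algebras}
\label{S AK}

In this section, we decompose the Ariki-Koike algebra, and we describe the ideals generated by the elements $u_\bc$ and their annihilators.

\para
The algebra $\sH=\sH_{n,r}$ has generators $T_0,\dots,T_{n-1}$.
They satisfy the braid relations of type $B_n$, with $T_0T_1T_0T_1=T_1T_0T_1T_0$, and
\begin{align*}
(T_0-Q_0)\cdots(T_0-Q_{r-1})=0,
\qquad
T_i^2=1+(q-q^{-1})T_i\quad(i\geq1).
\end{align*}
Let $*$ be the anti-involution fixing every $T_i$.
The elements $T_1,\dots,T_{n-1}$ generate the Iwahori-Hecke algebra $\sH_n$, with basis $T_w$ ($w\in\fS_n$).
We write $\sH(\fS_\bc)$ for its parabolic subalgebras.

The Jucys-Murphy elements $L_1=T_0$, $L_{i+1}=T_iL_iT_i$ are invertible, fixed by $*$, and commute with each other.
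For $i\geq 1$, a Laurent polynomial in $L_1,\dots,L_n$ which is symmetric in $L_i$ and $L_{i+1}$ commutes with $T_i$.
By \cite[Theorem 3.10]{AK94}, the $r^nn!$ elements
\begin{align}
\label{AK basis}
L^tT_w=L_1^{t_1}\cdots L_n^{t_n}T_w\qquad(0\leq t_j<r,\ w\in\fS_n)
\end{align}
form a basis of $\sH$. Applying $*$, so do the elements $T_wL^t$.
For $j\leq n$, we identify $\sH_{j,r}$ with the subalgebra generated by $T_0,\dots,T_{j-1}$, where $\sH_{0,r}=\CC$.

\para
For $1\leq k\leq r$ and $\bc\in I^+$, put
\begin{align*}
p_k(X)=\prod_{l=0}^{k-1}(X-Q_l),
\qquad
g_k(X)=\prod_{l=k}^{r-1}(X-Q_l),
\qquad
u_\bc=\prod_{j=1}^n g_{c_j}(L_j).
\end{align*}
Then $g_k(L_1)p_k(L_1)=0$.
The element $u_\bc$ commutes with $\sH(\fS_\bc)$, and $u_\bd$ divides $u_\bc$ if $\bc\leq\bd$.
For $\ba\in I$, put
\begin{align*}
T_\ba=T_{w_\ba},\qquad H_\ba=T_\ba\, u_{\ba^+}\sH_n .
\end{align*}
By \eqref{coset} and the quadratic relation, for $i\geq1$ we have
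\begin{align}
\label{Ti Ha}
T_iH_\ba\subset H_\ba+H_{s_i\ba},
\qquad\text{and}\qquad
T_iH_\ba=H_{s_i\ba}\ \text{ if } a_i<a_{i+1}.
\end{align}

\begin{lem}
\label{Lem decom}
We have $\sH=\bigoplus_{\ba\in I}H_\ba$, and $\dim H_\ba=n!$ for each $\ba$.
\end{lem}

\begin{proof}
Since $u_\bc$ commutes with $\sH(\fS_\bc)$, the space $H=\sum_\ba H_\ba$ equals the $\sH_n$-bimodule $\sum_{\bc\in I^+}\sH_nu_\bc\sH_n$.
As $\dim H_\ba\leq n!$, it suffices to show that $H$ contains every monomial $L^t$ in \eqref{AK basis}.
We use induction on $\|t\|=\sum_jt_j^2$.

If $t$ is weakly decreasing, put $c_j=r-t_j$.
Then $u_\bc-L^t$ is a combination of monomials properly dividing $L^t$, so $L^t\in H$.
It remains to see that $L^t\in H$ implies $L^{s_it}\in H$ when $s=t_i-t_{i+1}>0$.
From $T_iL_i=L_{i+1}(T_i-q+q^{-1})$ we get, by induction on $s$,
\begin{align*}
T_iL_i^sT_i=L_{i+1}^s-(q-q^{-1})\sum_{l=1}^{s-1}L_i^lL_{i+1}^{s-l}T_i .
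\end{align*}
Multiply this by the monomial $L^tL_i^{-s}$, which commutes with $T_i$.
We find that $L^{s_it}-T_iL^tT_i$ is a combination of elements $L^{t'}T_i$ with $0\leq t'_j<r$ and $\|t'\|<\|t\|$, and these lie in $H$.
\end{proof}

The next lemma will be used twice.

\begin{lem}
\label{Lem sort}
Let $A_\bd$ $(\bd\in I^+)$ be subspaces of $\sH$ such that
$\sH(\fS_\bd)A_\bd\subset A_\bd$, and $A_{\bd'}\subset A_\bd$ whenever $\bd'\leq\bd$.
Then $T_\ba A_{\ba^+}\subset A_\bd$ for all $\ba\in I$ and $\bd\in I^+$ with $\ba\leq\bd$.
\end{lem}

\begin{proof}
We use induction on $\ell(w_\ba)$, the case $\ba\in I^+$ being an assumption.
Suppose that $a_i>a_{i+1}$, and let $\bd'\in I^+$ be obtained from $\bd$ by lowering $d_{i+1}$ to $d_i$.
Since $a_{i+1}<a_i\leq d_i$, we have $s_i\ba\leq\bd'$.
Since $s_i\in\fS_{\bd'}$, we get
\[
T_\ba A_{\ba^+}=T_iT_{s_i\ba}A_{\ba^+}\subset T_iA_{\bd'}\subset A_{\bd'}\subset A_\bd .\qedhere
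\]
\end{proof}

\para
Following \cite{Wad23}, put $L_j^{\langle k\rangle}=T_{j-1}\cdots T_1\,p_k(L_1)\,T_1\cdots T_{j-1}$.
For $\bc\in I^+$, consider the right ideal
\begin{align*}
J_\bc=\sum_{j=1}^nL_j^{\langle c_j\rangle}\sH=\sum_{j=1}^nT_{j-1}\cdots T_1\,p_{c_j}(L_1)\,\sH .
\end{align*}
Each basis element $T_wL^t$ of $\sH_{j,r}$ is the product of $T_{i-1}\cdots T_1$, where $i=w(1)\leq j$, and an element commuting with $L_1$.
Moreover $p_{c_i}$ divides $p_{c_j}$ for $i\leq j$. Hence
\begin{align}
\label{Hj p}
\sH_{j,r}\,p_{c_j}(L_1)\subset J_\bc\qquad(1\leq j\leq n).
\end{align}

\begin{prop}
\label{Prop ideal}
Let $\bc\in I^+$. Then
\begin{enumerate}
\item $u_\bc\sH=\bigoplus_{\ba\leq\bc}H_\ba$,
\item $\{h\in\sH\mid u_\bc h=0\}=J_\bc$,
\item $\{h\in\sH\mid hJ_\bc=0\}=\sH u_\bc$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) and (ii).
Lemma \ref{Lem sort}, applied to $A_\bd=u_\bd\sH$, gives the inclusion $\supset$ in (i).
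Thus $\dim u_\bc\sH\geq n!\,c_1\cdots c_n$.
Next, $u_\bc$ is a multiple of $g_{c_j}(L_1)\cdots g_{c_j}(L_j)$, which commutes with $T_1,\dots,T_{j-1}$ and kills $p_{c_j}(L_1)$.
Thus $u_\bc J_\bc=0$. Both statements therefore follow from
\begin{align}
\label{codim}
\dim\sH/J_\bc\leq n!\,c_1\cdots c_n ,
\end{align}
which we prove by induction on $n$, the case $n=0$ being trivial.

Put $k=c_n$.
By \eqref{Hj p}, $J_\bc$ contains the two-sided ideal generated by $p_k(L_1)$.
The quotient by this ideal is the Ariki-Koike algebra $\sH_{n,k}$ with parameters $Q_0,\dots,Q_{k-1}$.
By \eqref{AK basis} for $\sH_{n,k}$, it is generated as a left $\sH_{n-1,r}$-module by the $nk$ elements
$L_n^sT_{n-1}\cdots T_j$ ($0\leq s<k$, $1\leq j\leq n$).
Also $J_\bc\supset J'\sH$, where $J'\subset\sH_{n-1,r}$ is the right ideal attached to $(c_1,\dots,c_{n-1})$.
Hence $\dim\sH/J_\bc\leq nk\dim\sH_{n-1,r}/J'$, which gives \eqref{codim}.

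(iii). The inclusion $\supset$ follows from (ii).
Suppose that $hJ_\bc=0$. Fix $j$, and put
\begin{align*}
k=c_j,\qquad Y=\sH_{j,r}h^*,\qquad K_i=\bigoplus_{\ba\,:\,a_i\leq k}H_\ba .
\end{align*}
We claim that $Y\subset K_i$ for $1\leq i\leq j$.
By \eqref{Hj p}, we have $p_k(L_1)Y=0$.
By \eqref{AK basis}, $\sH$ is a free left module over $\CC[L_1]\cong\CC[X]/(p_kg_k)$, so $Y\subset g_k(L_1)\sH$.
This ideal is $K_1$, by (i) for the sequence $(k,r,\dots,r)$.

Now let $Y\subset K_i$ with $i<j$, and suppose that some $y\in Y$ has a non-zero component $y_\ba\in H_\ba$ with $a_{i+1}>k$.
Then $a_i\leq k<a_{i+1}$ and $y_{s_i\ba}=0$.
By \eqref{Ti Ha}, the component of $T_iy\in Y$ in $H_{s_i\ba}$ is $T_iy_\ba\neq0$, contrary to $Y\subset K_i$.
Hence $Y\subset K_{i+1}$, and the claim follows.

Thus $h^*$ has components only in those $H_\ba$ with $a_j\leq c_j$.
As $j$ was arbitrary, (i) gives $h^*\in u_\bc\sH$.
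\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Cyclotomic $q$-Schur algebras}
\label{S CSA}

In this section, we determine the homomorphisms between the ideals $u_\bc\sH$.

\para
For $\mu\in\vL$, put
\begin{align*}
x_\mu=\sum_{w\in\fS_\mu}q^{\ell(w)}T_w,\qquad
u_\mu=u_{\bc^\mu},\qquad
m_\mu=x_\mu u_\mu=u_\mu x_\mu,\qquad
M^\mu=m_\mu\sH .
\end{align*}
These are the ideals of \cite{DJM98}, with the factors of $u_\mu$ grouped by variable instead of by parameter.
Put $M=\bigoplus_{\mu\in\vL}M^\mu$ and $\sS_{n,r}(\bm)=\End_{\sH^{\opp}}(M)$, and let $1_\mu$ be the projection onto $M^\mu$.
A homomorphism $M^\mu\ra M^\nu$ is regarded as an element of $\sS_{n,r}(\bm)$ by extending it by zero.

We have $x_\mu T_w=q^{\ell(w)}x_\mu$ for $w\in\fS_\mu$.
Since $q$ is not a root of unity, $\sum_{w\in\fS_\mu}q^{2\ell(w)}\neq0$, and so $x_\mu^2\doteq x_\mu$.
Thus $M^\mu$ is a direct summand of $u_\mu\sH$. It equals $u_\mu\sH$ if $\mu$ is thin.

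\begin{prop}
\label{Prop Hom}
For $\bc,\bd\in I^+$, the map $\vf\mapsto\vf(u_\bc)$ is a bijection from $\Hom_{\sH^{\opp}}(u_\bc\sH,u_\bd\sH)$ onto $u_\bd\sH\cap\sH u_\bc$.
This space has a basis consisting of those elements
\begin{align}
\label{basis}
T_\ba\,u_\be T_w\,T_{\ba'}^*\qquad(\be\in I^+,\ \ba^+=(\ba')^+=\be,\ w\in\fS_\be)
\end{align}
for which $\ba\leq\bd$ and $\ba'\leq\bc$.
\end{prop}

\begin{proof}
The first statement follows from Proposition \ref{Prop ideal} (ii) and (iii).
For fixed $\ba$, the products $T_wT_{\ba'}^*$ run through the standard basis of $\sH_n$, so the elements \eqref{basis} form a basis of $H_\ba$.
By Lemma \ref{Lem decom}, together they form a basis of $\sH$.
The map $*$ permutes this basis and exchanges $\ba$ and $\ba'$.
By Proposition \ref{Prop ideal} (i), the elements with $\ba\leq\bd$ span $u_\bd\sH$.
Hence those with $\ba'\leq\bc$ span $\sH u_\bc$, and the second statement follows.
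\end{proof}

We also recover the following result of \cite{DJM98}, for our values of $q$.
It is not needed for the double centralizer property.

\begin{cor}
\label{Cor qh}
The algebra $\sS_{n,r}(\bm)$ is quasi-hereditary.
\end{cor}

\begin{proof}
The algebra $\sS_{n,r}(\bm)$ is Morita equivalent to $B=\End_{\sH^{\opp}}(\bigoplus_{\bc\in I^+}u_\bc\sH)$,
so it suffices to find a heredity chain of $B$ in the sense of \cite{CPS88}.
Proposition \ref{Prop Hom} gives a basis of $B$, and we call $\be$ in \eqref{basis} the type of a basis element.
The basis elements of type $\be$ are the products $\vf\chi$ of the homomorphisms
\begin{align*}
\chi:u_\bc\sH\ra u_\be\sH,\ \ u_\bc\mapsto u_\be T_{\ba'}^*,
\qquad
\vf:u_\be\sH\ra u_\bd\sH,\ \ u_\be\mapsto T_\ba u_\be T_w .
\end{align*}
List $I^+$ as $\be^1,\be^2,\dots$ so that the sum of the entries increases weakly.
Let $B_l$ be the span of the basis elements of types $\be^1,\dots,\be^l$.
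Suppose that $B_{l-1}$ is an ideal. Put $\ol B=B/B_{l-1}$ and $\be=\be^l$, and let $1_\be$ be the projection onto $u_\be\sH$.

A sequence $\ba\leq\be$ either equals $\be$ or has a smaller sum.
Hence the maps $\vf$ form a basis of $\ol B1_\be$, and $1_\be\ol B=\sum_\chi 1_\be\ol B1_\be\chi$.
Likewise $1_\be\ol B1_\be\cong\sH(\fS_\be)$, which is semisimple.
Therefore $B_l/B_{l-1}=\bigoplus_\chi\ol B1_\be\chi=\ol B1_\be\ol B$.
This is an ideal, and it is projective as a left $\ol B$-module because each summand is isomorphic to $\ol B1_\be$.
So the $B_l$ form a heredity chain.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Shifted quantum affine algebras and the bimodule $V_{n,r}$}
\label{S bimodule}

In this section, we recall the construction of $V_{n,r}$, in the conventions of \cite{Wad23}.
Then we express the action of the generators by left multiplications.

\para
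For $\bb\in\{0,1\}^{m-1}$, the algebra $U_{q,[\bb]}$ of \cite[\S5.1]{FT19} is generated by the coefficients of the series
\begin{align*}
&e_i(z)=\sum_{t\in\ZZ}e_{i,t}z^{-t},\qquad f_i(z)=\sum_{t\in\ZZ}f_{i,t}z^{-t},\\
&\psi_i^+(z)=\sum_{t\geq-b_i}\psi^+_{i,t}z^{-t},\qquad\psi_i^-(z)=\sum_{t\leq0}\psi^-_{i,t}z^{-t}
\qquad(1\leq i<m)
\end{align*}
and by the inverses of $\psi^+_{i,-b_i}$ and $\psi^-_{i,0}$.
The series satisfy the Drinfeld relations of type $A_{m-1}$. Put
\begin{align*}
h_{i,1}=\frac{(\psi^+_{i,-b_i})^{-1}\psi^+_{i,1-b_i}}{q-q^{-1}},
\qquad
h_{i,-1}=-\frac{(\psi^-_{i,0})^{-1}\psi^-_{i,-1}}{q-q^{-1}} .
\end{align*}
With $[2]=q+q^{-1}$, and with $\psi^\pm_{i,t}=0$ outside the above ranges, the relations give
\begin{align}
\label{rel}
\begin{split}
&[h_{i,\pm1},e_{i,t}]=[2]e_{i,t\pm1},\qquad[h_{i,\pm1},f_{i,t}]=-[2]f_{i,t\pm1},\\
&(q-q^{-1})[e_{i,t},f_{i,0}]=\psi^+_{i,t}-\psi^-_{i,t}.
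\end{split}
\end{align}
Since $b_i\leq1$, it follows that $U_{q,[\bb]}$ is generated by
\begin{align}
\label{gens}
e_{i,0},\quad f_{i,0},\quad h_{i,\pm1},\quad(\psi^+_{i,-b_i})^{\pm1},\quad(\psi^-_{i,0})^{\pm1}\qquad(1\leq i<m).
\end{align}

The quantum loop algebra $U_q=U_q(L\Fsl_m)$ is the quotient of $U_{q,[0]}$ by the relations $\psi^+_{i,0}\psi^-_{i,0}=1$.
It is graded by $\deg e_{i,t}=\alpha_i=-\deg f_{i,t}$.
For its Drinfeld-Jimbo coproduct $\Delta$, the elements $\psi^\pm_{i,0}$ are group-like, and
\begin{align}
\label{cop ef}
&\Delta(e_{i,0})=e_{i,0}\otimes\psi^+_{i,0}+1\otimes e_{i,0},\qquad
\Delta(f_{i,0})=f_{i,0}\otimes1+\psi^-_{i,0}\otimes f_{i,0},\\
\label{cop h}
&\Delta(h_{i,\pm1})\in h_{i,\pm1}\otimes1+1\otimes h_{i,\pm1}+\sum_{\gamma}(U_q)_\gamma\otimes(U_q)_{-\gamma},
\end{align}
where $\gamma$ runs over the non-zero sums of simple roots (\cite[Theorem 10.13]{FT19}).

\para
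\label{Par tensor}
Let $V$ have basis $v_1,\dots,v_m$, where $v_j$ has weight $\ve_j$, and let $E_{i,j}$ be the matrix units.
The affinized vector representation of $U_q$ is $\wh V=V\otimes\CC[x^{\pm1}]$, with
\begin{align*}
e_{i,t}=(q^ix)^tE_{i,i+1},\qquad f_{i,t}=(q^ix)^tE_{i+1,i},\qquad\psi^\pm_{i,0}=q^{\pm(E_{i,i}-E_{i+1,i+1})}.
\end{align*}
(The affine Chevalley generators $e_0$ and $f_0$ of \cite{Wad23} then act as $xE_{m,1}$ and $x^{-1}E_{1,m}$.)
By the last relation in \eqref{rel}, on $\wh V$ we have
\begin{align}
\label{h on V}
h_{i,\pm1}=x^{\pm1}\big(q^{\pm(i-1)}E_{i,i}-q^{\pm(i+1)}E_{i+1,i+1}\big).
\end{align}

The algebra $\sH_n$ acts on $V^{\otimes n}$ from the right, where $T_j$ acts on the factors $j$ and $j+1$ by
\begin{align*}
v_a\otimes v_b\mapsto
\begin{cases}
v_b\otimes v_a&\text{if }a<b,\\
q\,v_a\otimes v_b&\text{if }a=b,\\
v_b\otimes v_a+(q-q^{-1})v_a\otimes v_b&\text{if }a>b.
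\end{cases}
\end{align*}
The weight space of weight $\mu\in\vL$ is isomorphic to $x_\mu\sH_n$, with
$v_\mu=v_1^{\otimes\mu_1}\otimes\dots\otimes v_m^{\otimes\mu_m}$ corresponding to $x_\mu$.
Jimbo's duality \cite{Jim86} states that, for any $m$ and $n$,
the algebra $\End_{\sH_n^{\opp}}(V^{\otimes n})$ is generated by the operators $e_{i,0}$, $f_{i,0}$ and the projections onto the weight spaces.

Let $\wh\sH_n=\sH_n\otimes\CC[X_1^{\pm1},\dots,X_n^{\pm1}]$ be the affine Hecke algebra. It maps onto $\sH$ by $X_j\mapsto L_j$.
Identifying $X_j$ with the variable $x$ of the $j$-th factor, we have $\wh V^{\otimes n}=V^{\otimes n}\otimes_{\sH_n}\wh\sH_n$.
The actions of $U_q$ and $\wh\sH_n$ on this space commute (\cite{GRV94}, \cite{CP96}).
We obtain the $(U_q,\sH)$-bimodule
\begin{align}
\label{wtV}
\wt V_{n,r}=\wh V^{\otimes n}\otimes_{\wh\sH_n}\sH=V^{\otimes n}\otimes_{\sH_n}\sH=\bigoplus_{\mu\in\vL}x_\mu\sH .
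\end{align}
The last identification sends $v_\mu$ to $x_\mu$, and uses that $\sH$ is free over $\sH_n$.

\para
Put $S_i(z)=1-q^{-i}Q_{\kappa(i)}^{-1}z$ if $b_i=1$, and $S_i(z)=1$ if $b_i=0$.
By \cite[Lemma 10.18 and Theorem 10.20]{FT19}, there are algebra homomorphisms
$\iota:U_{q,[\bb_\bm]}\ra U_q$ and $\Delta_{\bb_\bm,0}:U_{q,[\bb_\bm]}\ra U_{q,[\bb_\bm]}\otimes U_q$ such that
\begin{align*}
\iota:\quad e_i(z)\mapsto e_i(z),\quad f_i(z)\mapsto S_i(z)f_i(z),\quad\psi_i^\pm(z)\mapsto S_i(z)\psi_i^\pm(z)
\end{align*}
and $(\iota\otimes\id)\circ\Delta_{\bb_\bm,0}=\Delta\circ\iota$.
Let $L_\Bb$ be the one-dimensional $U_{q,[\bb_\bm]}$-module on which $e_i(z)$ and $f_i(z)$ vanish and $\psi_i^\pm(z)$ acts as $S_i(z)$.
Wada's bimodule is $V_{n,r}=L_\Bb\otimes\wt V_{n,r}$, with the action given by $\Delta_{\bb_\bm,0}$.

The module $L_\Bb$ is the pullback of the trivial $U_q$-module along $\iota$.
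By the counit axiom, \emph{$V_{n,r}$ is the pullback of $\wt V_{n,r}$ along $\iota$}.
So we identify $V_{n,r}$ with the direct sum in \eqref{wtV}.
The $\sH$-submodule $\cI_{V_{n,r}}$ is by definition generated by the vectors $v_\mu L_j^{\langle c_j^\mu\rangle}$ ($\mu\in\vL$, $1\leq j\leq n$). That is,
\begin{align*}
\cI_{V_{n,r}}=\bigoplus_{\mu\in\vL}x_\mu J_{\bc^\mu}.
\end{align*}

\para
\label{Par theta}
Suppose that $\mu$ and $\nu=\mu-\alpha_i$ both lie in $\vL$, and put $N=N_i^\mu$.
Put $\theta=L_N-Q_{\kappa(i)}$ if $b_i=1$, and $\theta=1$ if $b_i=0$.
The sequence $\bc^\nu$ is obtained from $\bc^\mu$ by adding $b_i$ to the entry $c_N^\mu=\kappa(i)$. Hence
\begin{align}
\label{u theta}
u_\mu=\theta u_\nu .
\end{align}

\begin{lem}
\label{Lem action}
The generators of $U_{q,[\bb_\bm]}$ act on $V_{n,r}$ as follows.
\begin{enumerate}
\item On $x_\mu\sH$, the element $\psi^-_{i,0}$ acts as $q^{\mu_{i+1}-\mu_i}$, and $\psi^+_{i,-b_i}$ acts as a scalar.
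The elements $h_{i,\pm1}$ act as left multiplications by Laurent polynomials in $L_1,\dots,L_n$.
\item For $\mu,\nu$ as in \ref{Par theta}, the maps $e_{i,0}:x_\nu\sH\ra x_\mu\sH$ and $f_{i,0}:x_\mu\sH\ra x_\nu\sH$
are non-zero multiples of the left multiplications by $x_\mu$ and by $x_\nu\theta$ respectively.
\end{enumerate}
\end{lem}

\begin{proof}
We first compute the action of $U_q$ on $\wt V_{n,r}$.
Write $v_\mu=v'\otimes v_j$, so that $j$ is the largest index which occurs.
If $(U_q)_{-\gamma}v_j\neq0$ for some $\gamma$ in \eqref{cop h}, then $\gamma=\ve_j-\ve_l$ with $l>j$.
In that case $(U_q)_\gamma v'=0$, because $v'$ has no factor $v_l$.
By induction on $n$ and \eqref{h on V}, we get $h_{i,\pm1}v_\mu=v_\mu Z_\mu^\pm$, where
\begin{align*}
Z_\mu^\pm=q^{\pm(i-1)}\sum_{N^\mu_{i-1}<j\leq N^\mu_i}L_j^{\pm1}-q^{\pm(i+1)}\sum_{N^\mu_i<j\leq N^\mu_{i+1}}L_j^{\pm1}.
\end{align*}
As $Z^\pm_\mu$ commutes with $x_\mu$, the element $h_{i,\pm1}$ acts on $x_\mu\sH$ as left multiplication by $Z^\pm_\mu$.
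Next, \eqref{cop ef} gives
\begin{align*}
e_{i,0}v_\nu&=q^{-\mu_{i+1}}v_\mu\sum_{l=0}^{\mu_{i+1}}q^lT_NT_{N+1}\cdots T_{N+l-1}\doteq v_\mu x_\nu,\\
f_{i,0}v_\mu&=q^{1-\mu_i}v_\nu\sum_{l=0}^{\mu_i-1}q^lT_{N-1}T_{N-2}\cdots T_{N-l}\doteq v_\nu x_\mu,
\end{align*}
since the sums run over the distinguished representatives of the cosets of $\fS_\mu\cap\fS_\nu$ in $\fS_\nu$ and in $\fS_\mu$.
So $e_{i,0}$ acts as stated, and $f_{i,0}$ acts as left multiplication by $\zeta x_\nu$ for some $\zeta\in\CC^\times$.
Since $Z_\nu^+-Z_\mu^+=-q^i[2]L_N$, the element $f_{i,1}=-[h_{i,1},f_{i,0}]/[2]$ acts as left multiplication by $\zeta q^ix_\nu L_N$.

Now pull back along $\iota$.
It fixes $e_{i,0}$ and $\psi^-_{i,0}$, sends $\psi^+_{i,-b_i}$ to a multiple of $\psi^+_{i,0}$, and adds a constant to $h_{i,\pm1}$.
It sends $f_{i,0}$ to $f_{i,0}-q^{-i}Q_{\kappa(i)}^{-1}f_{i,1}$ if $b_i=1$, and to $f_{i,0}$ if $b_i=0$.
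The lemma follows.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Schur-Weyl duality for $U_{q,[\bb_\bm]}$ and $\sH_{n,r}$}
\label{S SW}

In this section, we prove Theorem \ref{Thm main}.

\para
Let $\pi:V_{n,r}\ra M$ be the surjective $\sH$-homomorphism given on the summands by
\begin{align*}
x_\mu\sH\ra M^\mu,\qquad y\mapsto u_\mu y .
\end{align*}

\begin{prop}
\label{Prop pi}
The kernel of $\pi$ is $\cI_{V_{n,r}}$, and it is stable under $U_{q,[\bb_\bm]}$.
For $\mu,\nu$ as in \ref{Par theta}, the induced maps $e_{i,0}:M^\nu\ra M^\mu$ and $f_{i,0}:M^\mu\ra M^\nu$
are non-zero multiples of the left multiplications by $x_\mu\theta$ and by $x_\nu$ respectively.
\end{prop}

\begin{proof}
By Proposition \ref{Prop ideal} (ii), the kernel on $x_\mu\sH$ is $x_\mu\sH\cap J_{\bc^\mu}$.
It contains $x_\mu J_{\bc^\mu}$ because $u_\mu$ commutes with $x_\mu$.
Conversely, each of its elements $y$ satisfies $y\doteq x_\mu y\in x_\mu J_{\bc^\mu}$.
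Thus $\Ker\pi=\cI_{V_{n,r}}$.

The operators in Lemma \ref{Lem action} (i) commute with left multiplication by $u_\mu$, so they preserve $\Ker\pi$.
For those in Lemma \ref{Lem action} (ii), equation \eqref{u theta} gives
\begin{align*}
u_\mu\cdot x_\mu=x_\mu\theta\cdot u_\nu,
\qquad
u_\nu\cdot x_\nu\theta=x_\nu\cdot u_\mu .
\end{align*}
Hence they preserve $\Ker\pi$ and induce the stated maps.
On the remaining summands $e_{i,0}$ and $f_{i,0}$ vanish for weight reasons.
This covers all the generators \eqref{gens}.
\end{proof}

We identify $V_{n,r}/\cI_{V_{n,r}}$ with $M$ by means of $\pi$.
Then $A=\Im\rho_{n,r}$ is a subalgebra of $\sS_{n,r}(\bm)$.

\begin{lem}
\label{Lem Levi}
The algebra $A$ contains every $1_\mu$.
If $\bc^\mu=\bc^\nu=\bc$ and $h\in\sH(\fS_\bc)$, then $A$ contains the map $M^\mu\ra M^\nu$, $y\mapsto x_\nu hy$.
\end{lem}

\begin{proof}
The eigenvalues $q^{\mu_{i+1}-\mu_i}$ of the elements $\psi^-_{i,0}$ determine $\mu\in\vL$, as $q$ is not a root of unity.
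So the projections onto the weight spaces of $V_{n,r}$ and of $M$ are given by polynomials in these elements.

Let $V^{(k)}$ be the span of the $v_i$ with $\kappa(i)=k$, and consider the subspace
\begin{align*}
V^{(c_1)}\otimes\dots\otimes V^{(c_n)}=\bigoplus_{\lambda\,:\,\bc^\lambda=\bc}x_\lambda\sH(\fS_\bc)
\end{align*}
of $V_{n,r}$. It is a tensor product of tensor powers of $V^{(1)},\dots,V^{(r)}$.
The elements $e_{i,0}$ and $f_{i,0}$ with $b_i=0$ act on it as the Chevalley generators of $U_q(\Fgl_{m_1})\otimes\dots\otimes U_q(\Fgl_{m_r})$.
By Jimbo's duality for each factor, every $\sH(\fS_\bc)$-endomorphism of this subspace is induced by an element of $U_{q,[\bb_\bm]}$.
In particular, some element sends $x_\mu$ to the vector $x_\nu hx_\mu$ of weight $\nu$.
On $M$, it sends $m_\mu$ to $u_\bc x_\nu hx_\mu=x_\nu hm_\mu\in M^\nu$.
Composing with $1_\mu$ gives the required map.
\end{proof}

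\para
{\it (Proof of Theorem \ref{Thm main}).}
The stability of $\cI_{V_{n,r}}$ and statement (i) are contained in Proposition \ref{Prop pi}.
We show next that $A=\sS_{n,r}(\bm)$.

Given $\mu\in\vL$, take any thin $\lambda$ with $\bc^\lambda=\bc^\mu$.
By Lemma \ref{Lem Levi}, $A$ contains the inclusion $M^\mu\ra M^\lambda$ and the map $M^\lambda\ra M^\mu$, $y\mapsto x_\mu y$.
Their composite is a non-zero multiple of $1_\mu$.
So it is enough to prove that $1_\nu A1_\mu=1_\nu\sS_{n,r}(\bm)1_\mu$ for thin $\mu$ and $\nu$.
For such weights, with $\bc=\bc^\mu$ and $\bd=\bc^\nu$, put
\begin{align*}
A_{\bd,\bc}=\{\vf(u_\bc)\mid\vf\in1_\nu A1_\mu\}\subset\sH .
\end{align*}
This space depends only on $\bc$ and $\bd$, because for two thin weights the above maps are the identity map of $u_\bc\sH$.
By Lemma \ref{Lem Levi}, $A$ contains the left multiplications by $\sH(\fS_\bc)$ on $u_\bc\sH$.
Since $\sH(\fS_\bc)$ commutes with $u_\bc$, we obtain
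\begin{align}
\label{A1}
u_\bc\in A_{\bc,\bc},\qquad\sH(\fS_\bd)\,A_{\bd,\bc}\,\sH(\fS_\bc)\subset A_{\bd,\bc}.
\end{align}
We claim that, for $\bc',\bc,\bd\in I^+$,
\begin{align}
\label{A2}
A_{\bc',\bd}\subset A_{\bc,\bd}\quad\text{and}\quad A_{\bd,\bc'}\subset A_{\bd,\bc}\qquad\text{if }\bc'\leq\bc .
\end{align}
One passes from $\bc'$ to $\bc$ within $I^+$ by repeatedly adding $1$ to the last entry in which they differ.
So we may assume that $\bc$ arises from $\bc'$ by changing one entry $k$ to $k+1$.
Put $i=m_1+\dots+m_k$.
The sequence $\bc'$ has an entry $k$, and it has at most $n-1<m_{k+1}$ entries $k+1$.
Hence there is a thin $\mu$ with $\bc^\mu=\bc'$, $\mu_i=1$ and $\mu_{i+1}=0$.
Then $\nu=\mu-\alpha_i$ is thin and $\bc^\nu=\bc$.
By Proposition \ref{Prop pi}, up to non-zero scalars, $f_{i,0}$ gives the inclusion $u_{\bc'}\sH\ra u_\bc\sH$,
and $e_{i,0}$ gives the map $u_\bc\sH\ra u_{\bc'}\sH$ with $u_\bc\mapsto\theta u_\bc=u_{\bc'}$.
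Composing with these two maps proves \eqref{A2}.

By \eqref{A1} and \eqref{A2}, Lemma \ref{Lem sort} applies to the families $(A_{\be,\bc}^*)_{\bc\in I^+}$ and $(A_{\bd,\bc})_{\bd\in I^+}$.
For an element \eqref{basis} with $\ba\leq\bd$ and $\ba'\leq\bc$, it gives
\begin{align*}
T_\ba\,u_\be T_w\,T_{\ba'}^*\in T_\ba A_{\be,\be}T_{\ba'}^*\subset T_\ba A_{\be,\bc}\subset A_{\bd,\bc}.
\end{align*}
By Proposition \ref{Prop Hom}, every homomorphism $u_\bc\sH\ra u_\bd\sH$ therefore lies in $A$.
Thus $A=\sS_{n,r}(\bm)$. This is the first equality in (iii), and $A$ is quasi-hereditary by Corollary \ref{Cor qh}.

The second equality follows by the usual argument for a module with a free summand.
Take a thin $\omega$ with $\bc^\omega=(r,\dots,r)$, so that $m_\omega=1$ and $M^\omega=\sH$.
Then $\sigma_{n,r}$ is injective, and $\Im\sigma_{n,r}\cong\sH^{\opp}\cong\sH$.
Let $\tau\in\End_\CC(M)$ commute with $A=\sS_{n,r}(\bm)$.
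It commutes with $1_\omega$, so $\tau(m_\omega)=m_\omega h$ for some $h\in\sH$.
Every $y\in M$ equals $\vf(m_\omega)$ for some $\vf\in\sS_{n,r}(\bm)$, and then $\tau(y)=\vf(m_\omega h)=yh$.
Hence $\tau=\sigma_{n,r}(h)$, which completes the proof.
\qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
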